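\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{soul}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\A}{\mathcal A}
\newcommand{\Db}{\mathcal D^b}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Out}{Out}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{construction}[lemma]{Construction}

\title[Continuous Quivers of Arbitrary Shape]{Continuous Quivers of Arbitrary Shape: Classification of Derived Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

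\begin{document}

\begin{abstract}
Igusa, Rock, and Todorov showed that the orientations of the real line fall into three derived equivalence classes.
We classify up to derived equivalence all acyclic, locally finite continuous quivers, of any shape and over any field.
More generally, we allow each arrow of the quiver to be replaced by an arbitrary totally ordered set.
The complete invariant is a family of cyclic orders in types $A$, $D$, $\widetilde A$, and $\widetilde D$.
In all other cases it is a graph decorated with total orders, taken up to finite shifts.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{History}
Happel proved that two finite acyclic quivers are derived equivalent exactly when they are related by the reflections of Bernstein, Gelfand, and Ponomarev \cite{BGP,Happel}.
In particular, the derived category of a finite tree does not depend on its orientation.

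Igusa, Rock, and Todorov introduced continuous quivers of type $A$ in \cite{IRT1}.
In \cite{IRT3} they proved that these form three derived equivalence classes, according to whether the sinks and sources are unbounded on zero, one, or two sides.
Their proof uses the Auslander--Reiten space of \cite{Rock}, which is special to type $A$.
Reflection functors in this setting were studied by Liu and Zhao \cite{LZ}.

Quivers of other shapes whose arrows are replaced by totally ordered sets are called thread quivers.
They are due to Berg and van Roosmalen \cite{BvR1} for locally discrete orders and to Paquette, Rock, and Y{\i}ld{\i}r{\i}m \cite{PRY} in general.
In the presence of Serre duality, derived equivalences between infinite quivers or thread quivers are constructed from sections in \cite{RVdB,BvR2}.
We know of no earlier classification of thread quivers of general shape up to derived equivalence.

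\subsection{Contributions}
A continuous quiver (Definition \ref{def:continuous}) is a connected, locally finite topological graph without boundary, with an acyclic orientation whose sinks and sources do not accumulate.
Removing the branch points leaves \emph{bounded} edges, which have a branch point at each end, and \emph{unbounded} edges.
We label a bounded edge by its direction if it contains no sink or source, and by the word ``mixed'' otherwise.
We label an unbounded edge ``finite'' or ``infinite'' according to its number of sinks and sources.

\begin{theorem}(Theorem \ref{thm:continuous})
Two continuous quivers have equivalent bounded derived categories if and only if one of the following holds:
\begin{enumerate}
\item both are lines, and their sinks and sources are unbounded on the same number of sides,
\item both are circles, or
\item both have a branch point, and some homeomorphism between them preserves the labels of all edges.
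\end{enumerate}
\end{theorem}

Case (1) is the theorem of \cite{IRT3}, which we do not use.
Case (3) shows that orientation matters for continuous trees even when there are only finitely many sinks and sources.

We deduce this from a classification of thread quivers, with no condition on the totally ordered sets and with infinitely many branch points allowed.
Call a branch point a \emph{junction} unless it looks like the branch point of a diagram of type $D$.
Walk from a junction to the next one, turning around at dead ends, and record the parts of the quiver that point in the direction of travel.
The result is a totally ordered set, which we call a \emph{lane}.
A \emph{twist} is given by an integer $n(v)$ for each junction $v$.
It removes $n(v)$ elements from the start of each lane leaving $v$ and adds $n(v)$ elements to the end of each lane entering $v$; there is also a vanishing condition along infinite paths (Definition \ref{def:twist}).
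If there are no junctions, the walks close up and the lanes are cyclically ordered.

\begin{theorem}(Theorem \ref{thm:main})
Let $\Q$ and $\Q'$ be connected, acyclic, locally finite thread quivers that are not finite quivers.
Then $\Db(\Q)\simeq\Db(\Q')$ if and only if one of the following holds:
\begin{enumerate}
\item neither has a junction, they have the same type $A$, $D$, $\widetilde A$, or $\widetilde D$, and their cyclic lanes are isomorphic, or
\item both have a junction and $\Q'$ is a twist of $\Q$.
\end{enumerate}
\end{theorem}

These categories need not have a Serre functor or enough projectives, and most are wild.
We treat them as unions of derived categories of finite quivers.
The main difficulty is that an equivalence need not visibly respect these finite pieces.
Lemma \ref{lem:sandwich} compares the pieces on the two sides, and Proposition \ref{prop:junctions} bounds the number of reflections at each junction independently of the piece.

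In type $A$ the cyclic lane is the boundary of the familiar polygon model, as in \cite{BGMS}; infinite cyclic orders are used in this way in \cite{IT,SvR}.
The idea of trading an infinite tail for a thread appears in \cite[Section 7]{BvR2}.

\subsection{Future Work}
As in Happel's theorem, we exclude oriented cycles.
We also do not treat vertices of infinite valence, or the larger category of all pointwise finite-dimensional representations.

\section{Thread Quivers and Finite Quivers}
In this section we define our categories and state the results on finite quivers that we need.
Fix a field $k$.
Functors are $k$-linear, and equivalences of derived categories are triangulated.
We write $A+B$ for the ordered sum of totally ordered sets, and an integer $a\ge0$ also denotes a chain with $a$ elements.
Paths are always directed.

\subsection{Thread Quivers and Their Representations}
It is convenient to record the places where a representation can change, rather than the places where it is evaluated.

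\begin{definition}
A \ul{thread quiver} $\Q=(Q,\Lambda)$ is a connected, locally finite quiver $Q$ without oriented cycles, together with a nonempty totally ordered set $\Lambda_\alpha$ for each arrow $\alpha$.
We call $\Lambda_\alpha$ a \ul{thread} and its elements \ul{cuts}.
The \ul{points} of a thread are its initial segments, where $\emptyset$ is identified with the source of $\alpha$ and $\Lambda_\alpha$ with its target.

A \ul{representation} $V$ consists of a finite-dimensional vector space at each point and, functorially on each thread, maps $V(A)\to V(A')$ for $A\subset A'$.
We require that $V$ vanish on all but finitely many threads.
We also require a finite set of cuts such that $V(A)\to V(A')$ is invertible whenever $A'\setminus A$ avoids that set.
These form an abelian category $\rep(\Q)$, with bounded derived category $\Db(\Q)$.
\end{definition}

Splitting a thread $A+B$ into two threads at a new bivalent vertex does not change $\rep(\Q)$.

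\begin{example}
Let $Q$ be finite, and insert a totally ordered set $P_\alpha$ of vertices into each arrow as in \cite{PRY}.
A finitely presented representation changes only just before finitely many vertices.
So the category of finitely presented representations is $\rep(\Q)$ with $\Lambda_\alpha=P_\alpha+1$.
\end{example}

\begin{definition}\label{def:continuous}
Let $Q$ be as above, with at least one arrow, and suppose every bivalent vertex is a sink or source.
Replace each arrow by $[0,1]$ and delete the leaves.
The resulting oriented space is a \ul{continuous quiver}.
Its threads are
\[\Lambda_\alpha=\{0^+\}\cup\{x^-,x^+:0<x<1\}\cup\{1^-\},\]
in the evident order, where $0^+$ or $1^-$ is omitted if that end of $\alpha$ is a leaf.
\end{definition}

Here $x^-$ and $x^+$ are the cuts just before and just after $x$.
For an oriented line, $\rep(\Q)$ consists of the finite sums of interval representations whose supports contain finitely many sinks and sources.
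This is the category $\rep_k(A_\R)$ of \cite{IRT1,IRT3}.

\begin{definition}
A \ul{sample} is a set $F$ of cuts that meets every thread in a finite nonempty set.
Let $Q_F$ be the subdivision of $Q$ with arrow set $F$.
Its vertices are the \ul{regions} into which $F$ divides the points of $\Q$.
A \ul{level} is a finite connected full subquiver $\Sigma$ of some $Q_F$.
For a sample $G\supset F$, the \ul{refinement} $\Sigma_G\subset Q_G$ consists of the regions contained in regions of $\Sigma$.
\end{definition}

A representation of $\Sigma$ gives one of $\Q$ that is constant on regions and zero outside $\Sigma$.
This identifies $\rep(\Sigma)$ with a wide subcategory of $\rep(\Q)$, that is, a full subcategory closed under kernels, cokernels, and extensions.
We order levels by inclusion of these subcategories.
They form a directed family with union $\rep(\Q)$.
Hence $\rep(\Q)$ is hereditary, and $\Db(\Q)$ is the directed union of the thick subcategories $\Db(\Sigma)$.
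Taking dimensions identifies $K_0(\Q)=\bigcup K_0(\Sigma)$ with a group of integer functions on the points.

If there are finitely many cuts, then $\Q$ is a finite quiver, and this is detected by the rank of $K_0(\Q)$.
\emph{From now on every thread quiver has infinitely many cuts.}

\subsection{Reflections of Finite Quivers}
Let $\Delta$ be a finite connected acyclic quiver.
The symmetrized Euler form on $K_0(\Delta)$ is given by $(y,e_w)=2y(w)-\sum_u y(u)$, with one term for each edge from $w$ to a vertex $u$.
The reflections $y\mapsto y-(y,e_w)e_w$ generate the Weyl group $W(\Delta)$.
We call $y$ \ul{antidominant} if $(y,e_w)\le0$ for all $w$.
A nonnegative antidominant vector on a full subquiver stays antidominant when extended by zero.

\begin{proposition}\label{prop:kac}(Proposition 3.12 and Theorem 4.3 in \cite{Kac})
\begin{enumerate}
\item If $y$ is antidominant, then $gy\ge y$ coordinatewise for all $g\in W(\Delta)$.
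\item If $\Delta$ is neither Dynkin nor Euclidean, there is a vector $p$ of positive integers with $(p,e_w)<0$ for all $w$.
\end{enumerate}
\end{proposition}

A \ul{height function} is an integer function $n$ on the vertices with $n(u)-n(w)\in\{0,1\}$ for each arrow $u\to w$.
Reversing the arrows where this difference is $1$ gives a quiver $\Delta^n$.
If the maximum of $n$ is positive, it is attained at a source.
By induction, one reaches $\Delta^n$ by source reflections, $n(w)$ of them at each $w$ with $n(w)>0$, followed by sink reflections, $-n(w)$ of them at each $w$ with $n(w)<0$.
Let $R^n:\Db(\Delta)\to\Db(\Delta^n)$ be the composite of the derived reflection functors.

For $y\in K_0(\Delta)$, define integers $y(w,r)$ for $r\in\Z$ by $y(w,0)=y(w)$ and
\begin{equation}\label{eq:mesh}
y(w,r)+y(w,r+1)=\sum_{w\to u}y(u,r)+\sum_{u\to w}y(u,r+1).
\end{equation}
Then $(R^ny)(w)=y(w,n(w))$.
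Taking $n$ constant shows that each $y(-,r)$ lies in $W(\Delta)y$.

\begin{theorem}\label{thm:happel}(\cite[Section 4]{Happel})
\begin{enumerate}
\item Every equivalence $\Db(\Delta)\to\Db(\Delta')$ has the form $\theta\circ R^n[d]$, where $n$ is a height function, $d\in\Z$, and $\theta$ is an equivalence taking $\rep(\Delta^n)$ onto $\rep(\Delta')$.
In particular $\theta$ identifies $\Delta^n$ with $\Delta'$.
\item Suppose $\Delta$ is not Dynkin and $X\in\rep(\Delta)$ is indecomposable.
Then $R^nX\in\rep(\Delta^n)[e]$, where $e=1$ if $X=\tau^rI_w$ with $0\le r<n(w)$, $e=-1$ if $X=\tau^{-r}P_w$ with $0\le r<-n(w)$, and $e=0$ otherwise.
\end{enumerate}
\end{theorem}

Part (1) expresses that the preimages of the indecomposable projectives form, up to a common shift, a section $\{\tau^{n(w)}P_w\}$ of the transjective component.

\begin{proposition}\label{prop:exceptional}(\cite{Bruning,CB,Ringel})
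An exceptional representation of $\Delta$ is determined by its dimension vector.
If $\mathcal E\subset\Db(\Delta)$ is the thick subcategory generated by an exceptional sequence, then $\A=\mathcal E\cap\rep(\Delta)$ is wide, $\mathcal E\simeq\Db(\A)$, and $\A$ is equivalent to the category of representations of a finite acyclic quiver.
\end{proposition}

\section{Lanes}
In this section we define the invariant and describe how it behaves under reflections.

\subsection{Lanes and Twists}
\begin{definition}
A \ul{prong} is an arrow that has exactly one cut and is incident to a leaf.
A \ul{fork} is a trivalent vertex with two prongs.
A \ul{junction} is a vertex of valence at least $3$ that is not a fork.
A \ul{marking} is a nonempty set $J$ consisting of all junctions and possibly some bivalent vertices.
Unless we say otherwise, $J$ is the set of junctions.
\end{definition}

A marking divides $Q$ into \ul{segments} of three kinds.
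A \ul{link} is a finite chain of edges between two marked vertices, possibly equal.
A \ul{tail} is a chain from a marked vertex that is infinite or ends at a leaf.
A \ul{forked tail} is a chain from a marked vertex to a fork, together with the two prongs.

\begin{definition}
A link has two \ul{lanes}, which are the walks along it in the two directions.
A tail or forked tail has one lane, which goes out and comes back; it does not enter the prongs of a fork.
A lane $h$ has a start $s(h)\in J$, an end $t(h)\in J$, and a reverse $\bar h$, with $\bar h\ne h$ exactly for links.

Let $L_h$ be the ordered sum of the threads that $h$ traverses in their own direction, in the order of traversal.
If $h$ turns around at a leaf or fork, we insert one \ul{turning element} at that place.
For an infinite tail, $L_h$ is the outward part followed by the returning part.
We call $h$ finite or infinite according to $L_h$.
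\end{definition}

For example, the link $u\xrightarrow{A}\bullet\xleftarrow{B}\bullet\xrightarrow{C}v$ has lanes $A+C$ and $B$.
The tail $v\xrightarrow{A}\bullet\xleftarrow{B}\bullet$ has lane $A+1+B$.

If there are no junctions, then $Q$ is a cycle (type $\widetilde A$) or a chain with zero, one, or two forked ends (types $A$, $D$, and $\widetilde D$).
The same rule gives cyclically ordered sets, the \ul{cyclic lanes}.
There are two in type $\widetilde A$, taken as an unordered pair, and one in the other types.

\begin{definition}\label{def:twist}
An \ul{isomorphism of shapes} from $(\Q,J)$ to $(\Q',J')$ consists of bijections $v\mapsto v'$ on marked vertices and $h\mapsto h'$ on lanes that respect $s$, $t$, reversal, and the kind of segment.
We call $(\Q',J')$ a \ul{twist} of $(\Q,J)$ if there are an isomorphism of shapes and a function $n:J\to\Z$ with the following properties.
\begin{itemize}
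\item[(T1)] If $h$ is finite, then $|L_{h'}|=|L_h|-n(s(h))+n(t(h))$.
\item[(T2)] If $h$ is infinite, there are a totally ordered set $M$ and integers $a,b,a',b'\ge0$ with
\[L_h\cong a+M+b,\qquad L_{h'}\cong a'+M+b',\qquad a-a'=n(s(h)),\qquad b'-b=n(t(h)).\]
\item[(T3)] On each infinite path in $Q$ or $Q'$, the function $n$ vanishes at all but finitely many marked vertices.
\end{itemize}
\end{definition}

This relation is symmetric, with $n$ replaced by $-n$.

\begin{construction}\label{con:tails}
For each infinite tail, write its lane as $A+1+B$ with $A$ and $B$ nonempty, and replace the tail by $v\xrightarrow{A}\bullet\xleftarrow{B}\bullet$.
The result $\Q^\circ$ has the same junctions, links, and lanes as $\Q$, and each of its segments has finitely many arrows.
It is a twist of $\Q$ with $n=0$, and it has the same twists as $\Q$.
\end{construction}

\subsection{Jumps}
\begin{definition}
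For an element $x$ of a lane and $y\in K_0(\Q)$, we define the \ul{jump} $j_x(y)$.
\begin{itemize}
\item If $x$ is a cut, $j_x(y)$ is the value of $y$ just after $x$ minus its value just before $x$.
\item If $x$ is the turning element at a leaf $\ell$, then $j_x(y)=y(\ell)$.
\item If $x$ is the turning element at a fork $w$ with leaves $\ell_1,\ell_2$, consider
\[y(\ell_1)+y(\ell_2)-y(w)\qquad\text{and}\qquad y(\ell_1)-y(\ell_2).\]
The jump is the first number if both prongs enter $w$ or both leave $w$, and the second number otherwise.
The remaining number is the \ul{spare jump}.
\end{itemize}
\end{definition}

A class has finitely many nonzero jumps.
It is determined by its jumps, its spare jumps, and its values on $J$.

We use the same terms for a segment in a finite quiver.
This means a subgraph of one of the three kinds, with designated marked ends, whose other vertices meet no further arrows.
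If a level $\Sigma\subset Q_F$ contains the whole segment of $h$, then its lane consists of $L_h\cap F$ and the turning element, if any.
These are exactly the $x\in L_h$ for which $j_x$ is nonzero on $K_0(\Sigma)$.

\begin{lemma}\label{lem:reflect}
Let $\sigma$ be a segment in a finite quiver $\Delta$, and let $y\in K_0(\Delta)$.
List the jumps of $y$ along each lane of $\sigma$, up to sign.
Now reflect $\Delta$ and $y$ at a source $w$.
\begin{enumerate}
\item If $w$ is not a marked end of $\sigma$, the lists do not change.
\item If $w$ is a marked end, a lane starting at $w$ loses its first term and a lane ending at $w$ gains a last term.
If the arrows at $w$ have jumps $j_1,\dots,j_d$, then the new value at $w$ is $(d-1)y(w)+\sum_l j_l$, and the new terms have the form $(d-2)y(w)+\sum_{l\ne m}j_l$.
\end{enumerate}
A spare jump changes at most by sign.
Reflection at a sink is the inverse operation.
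\end{lemma}
\begin{proof}
Part (2) is the formula for a reflection.
Part (1) is clear if $w\notin\sigma$, and there are four other cases.

If $u_1\leftarrow w\to u_2$ is bivalent, the new arrow $u_1\to w$ has jump $y(u_2)-y(w)$.
It takes the place of $w\to u_2$ in its lane, and the other arrow is symmetric.

If $w$ is a leaf at which the lane turns, with neighbor $u$, the consecutive terms $y(w),\ y(u)-y(w)$ become $-y(w),\ y(u)-y(w)$.

If $w$ is a fork with third neighbor $u$, put $c=y(\ell_1)+y(\ell_2)-y(w)$.
The consecutive terms $c,\ y(u)-y(w)$ become $c,\ y(w)-y(u)$.

If $w$ is a leaf of a fork, the two numbers attached to the fork are exchanged up to sign.
So are their roles, since one prong is reversed.
\end{proof}

Applying this to the sequence of reflections that defines $R^n$ gives the following.

\begin{cor}\label{cor:shift}
Let $n$ be a height function on $\Delta$.
Suppose a lane from $s$ to $t$ has elements $x_1<\dots<x_m$ in $\Delta$ and $x'_1<\dots<x'_{m'}$ in $\Delta^n$.
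Then $m'=m-n(s)+n(t)$, and
\[|j_{x_r}(y)|=|j_{x'_{r-n(s)}}(R^ny)|\]
whenever both indices are in range.
In types $A$, $D$, $\widetilde A$, and $\widetilde D$ there is an isomorphism $\varphi$ between the cyclic lanes of $\Delta$ and $\Delta^n$ with $|j_x(y)|=|j_{\varphi x}(R^ny)|$ for all $x$ and $y$.
\end{cor}

\section{Constructing Derived Equivalences}\label{sec:construct}
In this section we show that the conditions in the main theorem are sufficient.
On each directed index set we fix an ultrafilter containing the sets $\{i:i\ge i_0\}$, and ``almost all'' refers to this ultrafilter.
A function that eventually takes values in a finite set is constant for almost all $i$.

\subsection{Passing to the Limit}
\begin{proposition}\label{prop:limit}
Let $\Phi_i:\Db(\Sigma_i)\to\Db(\Sigma'_i)$ be equivalences between levels of $\Q$ and $\Q'$, indexed by a directed set.
Suppose every level of $\Q$ is eventually contained in $\Sigma_i$, and for each $y\in K_0(\Q)$ the classes $\Phi_iy$ eventually lie in a finite set.
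Suppose the same holds for $\Q'$, $\Sigma'_i$, and $\Phi_i^{-1}$.
Then $\Db(\Q)\simeq\Db(\Q')$.
\end{proposition}
\begin{proof}
\textbf{Exceptional objects.}
Fix an exceptional object $X_0$ and shift each $\Phi_i$ so that $\Phi_iX_0\in\rep(\Q')$.
This changes classes only by signs.
Any exceptional $X$ is joined to $X_0$, through the simples of a level, by a chain of exceptional objects in which neighbors have a nonzero morphism of some degree in some direction.
Since $\rep(\Q')$ is hereditary, the cohomological degree of $\Phi_iX$ is bounded.
By Proposition \ref{prop:exceptional}, there is an object $\psi X$ with $\Phi_iX\cong\psi X$ for almost all $i$.
The same argument for $\Phi_i^{-1}$ shows that $\psi$ is a bijection on isomorphism classes of exceptional objects.

\textbf{A heart.}
For a level $\Sigma$ of $\Q$, let $\A_\Sigma\subset\Db(\Q')$ be the extension closure of the objects $\psi S$ with $S$ simple in $\rep(\Sigma)$.
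For almost all $i$, the functor $\Phi_i$ restricts to an equivalence $\rep(\Sigma)\to\A_\Sigma$.
So the $\A_\Sigma$ form a directed family, and their union $\A$ has $\Hom(\A,\A[e])=0$ for $e<0$.

Given a level $\Sigma'$ of $\Q'$, the preimages under $\psi$ of its simples lie in some $\Db(\Sigma)$.
Then $\Db(\Sigma')\subset\Phi_i\Db(\Sigma)$ for almost all $i$.
Thus every object of $\Db(\Q')$ is a finite sum of shifts of objects of $\A$.
A full additive subcategory of a bounded derived category with these two properties is a hereditary heart whose derived category is the given one \cite[Theorem 1.2]{BvR2}; see also \cite[Theorems 2.3 and 3.3]{CR}.
It remains to prove $\rep(\Q)\simeq\A$.

\textbf{Compatible equivalences.}
Let $T(\Sigma)$ be the nonempty set of isomorphism classes of equivalences $\rep(\Sigma)\to\A_\Sigma$ that agree with $\psi$ on simples.
It is a torsor under the group $\Out(\Sigma)$ of isomorphism classes of autoequivalences of $\rep(\Sigma)$ fixing the simples.
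This group fixes all exceptional objects, so every element of $T(\Sigma)$ agrees with $\psi$ on them.
Hence there are equivariant restriction maps from larger levels to smaller ones.
Concretely, $\Out(\Sigma)$ is the group of automorphisms of $k\Sigma$ fixing the vertices, modulo the rescalings that multiply each arrow $u\to w$ by $\lambda_w/\lambda_u$, with all $\lambda_w\in k^\times$.

Choose a sample $F$ containing all cuts of the finite threads and at least two cuts of each infinite thread.
Exhaust $Q_F$ by levels $\Sigma^1\subset\Sigma^2\subset\cdots$.
The refinements $\Sigma^m_G$ are cofinal among all levels.
The map $\Out(\Sigma^{m+1})\to\Out(\Sigma^m)$ is surjective, because an automorphism extends by fixing the new arrows.

The map $\Out(\Sigma^m_G)\to\Out(\Sigma^m)$ is bijective, for the following reason.
An arrow with an endpoint in the interior of a thread is parallel to no other path, so an automorphism can only rescale it.
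This applies to all arrows in infinite threads.
The arrows in $G\setminus F$ form a forest, so we may normalize an automorphism to fix them.
The rescalings that remain are those constant on the regions of $\Sigma^m$.
Finally, the paths between vertices of $Q$ are the same in both levels, as are those of length one.

We may therefore choose a compatible sequence in the sets $T(\Sigma^m)$, and it lifts uniquely to a compatible family in the sets $T(\Sigma^m_G)$.
Choose representing functors $\Theta_{m,G}$.
For one fixed simple $S$ of $\Sigma^1$, also choose isomorphisms $\Theta_{m,G}S\cong\psi S$.
The center of a connected acyclic path algebra is $k$.
So the restriction of each functor to a smaller level of the family has a unique isomorphism to the functor chosen there that respects the choices at $S$.
By uniqueness these isomorphisms satisfy the cocycle condition, and the functors glue to an equivalence $\rep(\Q)\to\A$.
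\end{proof}

\subsection{Twists and Cyclic Lanes}
\begin{proposition}\label{prop:twist}
If $(\Q',J')$ is a twist of $(\Q,J)$, for any markings, then $\Db(\Q)\simeq\Db(\Q')$.
\end{proposition}
\begin{proof}
Since $(\Q')^\circ$ is a twist of both, we may assume that $\Q'$ has no infinite tails.
Fix decompositions as in (T2).

\textbf{The levels.}
An index $i$ consists of a finite set $U\subset J$, connected by links, and finite subsets $G_h\subset L_h$ and $G'_h\subset L_{h'}$ for each lane with both ends in $U$.
For a finite lane these are the whole lanes.
For an infinite lane they are $a+M_h+b$ and $a'+M_h+b'$, where $M_h\subset M$ has more than $|n(s(h))|+|n(t(h))|$ elements.
We require these sets to contain the turning elements and meet every thread of their lanes, with one exception.
On an infinite tail of $\Q$, the set $G_h$ need only meet all threads up to its outermost cut $x$.
We end the tail just before $x$, so that $x$ serves as the turning element.

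The subdivided segments form levels $\Sigma_i$ and $\Sigma'_i$ with lanes $G_h$ and $G'_h$.
The indices are directed by inclusion, and these levels exhaust $\Q$ and $\Q'$.
We have
\[|G'_h|-|G_h|=n(t(h))-n(s(h)).\]
So corresponding segments have the same length, and we may identify the underlying graphs.
Extend $n|_U$ along each segment by letting it drop by $1$ across an arrow of $\Sigma_i$ that is reversed in $\Sigma'_i$, and by $0$ across the others.
The displayed equation says that this is consistent on links.
We obtain a height function $n_i$ with $\Sigma_i^{n_i}=\Sigma'_i$, and we put $\Phi_i=R^{n_i}$.

\textbf{Finiteness.}
Fix $y\in K_0(\Q)$.
An \emph{event} is a pair $(v,r)$ with $v\in J$ and $1\le r\le n(v)$; it stands for the $r$th source reflection at $v$.
Its outputs are the new value at $v$ and the new terms of Lemma \ref{lem:reflect}(2).
They are integer combinations, with coefficients bounded by the valence of $v$, of the following inputs:
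\begin{itemize}
\item the value $y(v)$, or an output of $(v,r-1)$ if $r>1$;
\item for each lane $h$ of $\Sigma_i$ starting at $v$, a jump of $y$ on $L_h$, or an output of $(t(h),r-|L_h|)$ if $h$ is finite and $r>|L_h|$.
\end{itemize}
Draw arrows to $(v,r)$ from $(v,r-1)$ and from all these events $(t(h),r-|L_h|)$, now using all lanes of $\Q$.
This gives a locally finite directed graph that does not depend on $i$.

By (T1), the nonnegative integer $n(v)-r$ drops by $1$ along an arrow of the first kind and by $|L_{h'}|$ along one of the second kind.
An infinite forward walk would eventually use only lanes with $L_{h'}=\emptyset$.
The segment of such a lane is a path in $Q'$ from $t(h')$ to $s(h')$.
We would obtain an oriented cycle in $Q'$, or an infinite path on which $n>0$, contrary to (T3).
So the graph is acyclic and, by K\"onig's lemma, each event has finitely many descendants.

Only finitely many events receive a nonzero input directly from $y$.
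Hence the outputs vanish outside a fixed finite set of events, and by induction they are bounded independently of $i$.
Sink reflections occur at vertices with $n<0$, and they use only the data of $y$ and the outputs of other sink reflections.
The dual argument applies to them.

The jumps of $y$ on $M$ stay at the same elements of $M$, up to sign, by Corollary \ref{cor:shift}.
So for large $i$ the jumps, spare jumps, and marked values of $\Phi_iy$ are uniformly bounded and vanish outside a fixed finite set.
This leaves finitely many possibilities for $\Phi_iy$.
The same argument applies to $\Phi_i^{-1}$, and Proposition \ref{prop:limit} finishes the proof.
\end{proof}

\begin{proposition}\label{prop:cyclic}
Thread quivers without junctions, of the same type and with isomorphic cyclic lanes, are derived equivalent.
\end{proposition}
\begin{proof}
Mark one bivalent vertex in each, splitting a thread if necessary.

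In type $\widetilde A$, the two markings open the cyclic lanes into total orders $A_1+A_2$ and $B_2+B_1$ in one case, and $A_2+A_1$ and $B_1+B_2$ in the other.
If $A_l=B_l=\emptyset$ for some $l$, apply Proposition \ref{prop:twist} with $n=0$.
Otherwise form a cycle from two links with lanes $A_1,B_1$ and $A_2,B_2$.
Marking one or the other of their common ends shows that this cycle is derived equivalent to both thread quivers.

In the other types, the marking divides the cyclic lane $Z$ into two lanes $I$ and $Z\setminus I$.
In type $D$ we let $I$ be the forked one.
Here $I$ is an \emph{arc}, by which we mean a convex subset such that it and its complement have at least two elements.
Every arc occurs for some thread quiver of the given type, and by Proposition \ref{prop:twist} it determines the derived category.

Suppose $I\subsetneq I'=A+I+B$ are arcs.
Join two end segments with lanes $I$ and $Z\setminus I'$ by a link with lanes $A$ and $B$.
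Marking either end of the link shows that $I$ and $I'$ give the same derived category.

Finally, given two arcs, choose at least five elements $x_1,\dots,x_m$ in cyclic order, including two from each arc.
Each of the two arcs contains some $[x_l,x_{l+1}]$.
These intervals are connected by the inclusions $[x_l,x_{l+1}]\subset[x_l,x_{l+2}]\supset[x_{l+1},x_{l+2}]$.
\end{proof}

\section{Recovering the Lanes}\label{sec:recover}
In this section we fix an equivalence $\Phi:\Db(\Q)\to\Db(\Q')$ and show that the conditions are necessary.
By Construction \ref{con:tails} and Proposition \ref{prop:twist}, we may assume that neither thread quiver has an infinite tail.
If there is no junction, we mark a bivalent vertex for this purpose; the type and cyclic lanes are unchanged, and the underlying quiver becomes finite.

\subsection{Comparing Levels}
\begin{lemma}\label{lem:sandwich}
Let $\Sigma^0$ and $\Sigma'$ be levels with $\Phi\Db(\Sigma^0)\subset\Db(\Sigma')$.
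Then $\A=\rep(\Q)\cap\Phi^{-1}\Db(\Sigma')$ is a wide subcategory equivalent to $\rep(\Delta)$ for a finite connected acyclic quiver $\Delta$, and $\Phi$ restricts to an equivalence $\Db(\Delta)\to\Db(\Sigma')$.
There is a refinement $\Sigma$ of $\Sigma^0$ whose simples are simple in $\A$.
Thus $\Sigma$ is a full subquiver of $\Delta$.
\end{lemma}
\begin{proof}
The category $\Phi^{-1}\Db(\Sigma')$ is generated by a finite exceptional sequence, so it lies in the derived category of a level.
The first assertion follows from Proposition \ref{prop:exceptional}.

Choose composition series in $\A$ for the simples of $\Sigma^0$, and a refinement of $\Sigma^0$ containing all their terms.
There, a simple of $\Sigma^0$ is a tree with a one-dimensional space at each vertex and identity maps.
Its composition factors in $\A$ are indecomposable subquotients.
So they are the representations of the same form on the parts of a partition of this tree into subtrees.
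Add the arrows between different parts to the sample of $\Sigma^0$.
The resulting refinement $\Sigma$ has exactly these composition factors as its simples.
Extensions between them are the same in $\rep(\Sigma)$ and $\A$, so $\Sigma$ is full in $\Delta$.
\end{proof}

\begin{lemma}\label{lem:leaf}
In Lemma \ref{lem:sandwich}, suppose $\Sigma\subset Q_F$ contains a leaf $\ell$ of $Q$ and its neighbor $w$ in $Q_F$, and that $w$ is bivalent in $Q_F$.
Then $\ell$ is a leaf of $\Delta$.
\end{lemma}
\begin{proof}
Otherwise $\A$ has a simple $Z$ outside $\Sigma$ whose class $z$ satisfies $(z,[S_\ell])<0$.
Choose a sample $G\supset F$ with $Z\in\rep(Q_G)$.
In $Q_G$ there is a chain of vertices $0,1,\dots,m$, ending at the leaf $m$, on which $S_w$ and $S_\ell$ are the interval representations $[1,q]$ and $[q+1,m]$.
Then
\[0>(z,[S_\ell])=z(m)+z(q+1)-z(q),\]
so $z(q)>z(q+1)$.
Therefore the restriction of $Z$ to the chain has a summand $[r,q]$ for some $0\le r\le q$.
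One of $[r,q]$ and $[1,q]$ is a subrepresentation or quotient of the other.
This gives a nonzero morphism between $Z$ and $S_w$ on the chain.
It extends by zero to $Q_G$, since $S_w$ vanishes at $0$.
But $Z$ and $S_w$ are distinct simples of $\A$.
\end{proof}

\begin{construction}\label{con:net}
The pairs $i=(\Sigma^0,\Sigma')$ in Lemma \ref{lem:sandwich} form a directed set.
For each $i$ we obtain $\Sigma_i\subset\Delta_i$, a wide subcategory $\A_i$, and a level $\Sigma'_i$.
The levels $\Sigma_i$ and $\Sigma'_i$ exhaust $\Q$ and $\Q'$.
Theorem \ref{thm:happel} gives a height function $n_i$ on $\Delta_i$, a shift $d_i$, and an identification $\Delta_i^{n_i}=\Sigma'_i$.
Let $f_i$ be the resulting embedding of the graph of $\Sigma_i$ as a full subgraph of $\Sigma'_i$.
The phrase ``by symmetry'' will refer to the same construction for $\Phi^{-1}$.
\end{construction}

Let $v$ be a junction.
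For large $i$, either $v$ has valence at least $4$ in $\Sigma_i$, or it has valence $3$ and at most one of its edges ends at a leaf.
The same then holds for $f_i(v)$ in $\Sigma'_i$, so $f_i(v)$ is a junction of $\Q'$.
By symmetry, $\Q$ has a junction if and only if $\Q'$ does.

\begin{proposition}\label{prop:nojunction}
If there are no junctions, then $\Q$ and $\Q'$ have the same type and isomorphic cyclic lanes.
\end{proposition}
\begin{proof}
For large $i$, the levels $\Sigma_i$ and $\Sigma'_i$ are subdivisions of all of $Q$ and $Q'$.
Proper connected full subgraphs of Dynkin or Euclidean graphs are Dynkin, and a graph of type $D$ does not embed in one of type $A$.
By symmetry the types agree.
Moreover $\Sigma_i=\Delta_i$: this is automatic in the Euclidean types and follows from Lemma \ref{lem:leaf} in types $A$ and $D$.

Corollary \ref{cor:shift} now gives isomorphisms $\varphi_i$ between the cyclic lanes of $\Sigma_i$ and $\Sigma'_i$ with $|j_x(y)|=|j_{\varphi_ix}(\Phi y)|$.
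Given $x$, fix $y$ with $j_x(y)\ne0$.
Since $\Phi y$ has finitely many nonzero jumps, $\varphi_ix$ is constant for almost all $i$.
The same holds for $\varphi_i^{-1}x'$.
The limit of the $\varphi_i$ is an isomorphism of cyclic lanes.
\end{proof}

\subsection{Junctions}
For the rest of Section \ref{sec:recover} we assume that there are junctions.
Large levels are then not Dynkin, so some indecomposable in $\rep(\Q)$ has a self-extension.
It is regular in each $\A_i$ that contains it.
By Theorem \ref{thm:happel}(2), the shift $d_i$ is eventually constant.
We shift $\Phi$ so that $d_i=0$ for large $i$; the same then holds for $\Phi^{-1}$.
In particular $\Phi=R^{n_i}$ on $K_0(\Delta_i)$.

\begin{definition}
A class $y\in K_0(\Q)$ is \ul{stable} if $W(\Sigma)y$ consists of nonnegative vectors for each level $\Sigma$ with $y\in K_0(\Sigma)$.
For such a class and a junction $v$, let $m_v(y)$ be the eventual value of
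\[\min_{g\in W(\Sigma)}(gy)(v)\]
as $\Sigma$ grows.
\end{definition}

The simples of a level are real roots in any larger level.
So the orbits $W(\Sigma)y$ increase with $\Sigma$, and the eventual value exists.

\begin{lemma}\label{lem:test}
Let $v$ be a junction.
\begin{enumerate}
\item There is a finite connected graph $B$ containing $v$, neither Dynkin nor Euclidean, that embeds in every large level by a map fixing $v$.
\item There are stable classes $y_1,y_2$ with $0<m_v(y_1)<m_v(y_2)$ and $m_u(y_1)=m_u(y_2)$ for all junctions $u\ne v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F$ consist of all cuts of the finite threads and $20$ cuts of each infinite thread.
Delete from $Q_F$ the middle vertex of each infinite thread.
The component of $v$ has at least ten vertices, since there are infinitely many cuts.
Choose a finite connected full subgraph $B$ of this component that has at least ten vertices and contains those within distance $2$ of $v$.
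Then $v$ is a junction of $B$.
A Dynkin or Euclidean graph with a junction has at most nine vertices, so $B$ is neither.

Take $p$ on $B$ as in Proposition \ref{prop:kac}(2), and extend it by zero.
Then $y_1=2p$ and $y_2=2p+e_v$ are antidominant on $Q_F$ and vanish at the deleted vertices.

Pass to a large level, containing all threads that meet $B$ and their cuts in $F$.
Along an infinite thread, this inserts zeros into the sequence of successive differences of $y_l$.
Reflections at the interior vertices of the thread permute this sequence.
So we can move all the inserted zeros to the middle vertex, where $y_l$ vanishes.
The result is the original vector on a copy of $B$, extended by zero.
It is nonnegative and antidominant, and its values at the vertices of $Q$ are unchanged.
This gives (1), and Proposition \ref{prop:kac}(1) shows that $y_l$ is stable with $m_u(y_l)=y_l(u)$ for all junctions $u$.
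\end{proof}

\begin{proposition}\label{prop:junctions}
For each junction $v$ there are a junction $v'$ of $\Q'$ and an integer $n(v)$ such that $f_i(v)=v'$ and $n_i(v)=n(v)$ for almost all $i$.
The map $v\mapsto v'$ is a bijection, and its inverse is the corresponding map for $\Phi^{-1}$.
\end{proposition}
\begin{proof}
\textbf{The position of $v$.}
Let $y$ be stable and $i$ large.
An element of $W(\Sigma_i)y$ with least coordinate sum is antidominant on $\Sigma_i$, hence on $\Delta_i$.
By Proposition \ref{prop:kac}(1), it is the coordinatewise minimum of both $W(\Sigma_i)y$ and $W(\Delta_i)y=W(\Sigma'_i)\Phi y$.
So $\Phi y$ is stable, and
\begin{equation}\label{eq:min}
m_v(y)=\min_{g\in W(\Sigma'_i)}(g\Phi y)(f_i(v)).
\end{equation}
Taking $y=y_1$ from Lemma \ref{lem:test} shows that $f_i(v)$ is one of the finitely many junctions in the support of $\Phi y_1$.
Thus $f_i(v)=v'$ for almost all $i$, and $m_v(y)=m_{v'}(\Phi y)$ for all stable $y$.
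The functions $m_v$ distinguish the junctions by Lemma \ref{lem:test}(2).
By symmetry we obtain mutually inverse bijections.

\textbf{The height at $v$.}
Keep $y=y_1$, and take $B\subset\Delta_i$ and $p$ as in Lemma \ref{lem:test}.
Let $c$ bound all values of $y$ and $\Phi y$.
The solution of \eqref{eq:mesh} on $\Delta_i$ satisfies
\[y(w,r)\ge0,\qquad y(v,r)\ge1,\qquad y(w,0)\le c,\qquad y(w,n_i(w))\le c,\]
where the first two inequalities come from the stability of $\Phi y$ and \eqref{eq:min}.

Suppose $n_i(v)$ exceeds the number of vertices of $B$, so that $n_i>0$ on $B$.
For $w\in B$ put $S(w)=\sum_{r=0}^{n_i(w)}y(w,r)$.
Sum \eqref{eq:mesh} over $0\le r<n_i(w)$.
The left side is at most $2S(w)$.
On the right, an edge of $B$ from $w$ to $u$ contributes every term of $S(u)$ except possibly the first and last, and so contributes at least $S(u)-2c$.
The other edges contribute nonnegative amounts.
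Using the form of the graph $B$, we get $(S,e_w)\ge-2c\deg_B(w)$.
Since $(p,e_w)\le-1$ for all $w\in B$,
\[n_i(v)\le S(v)\le-(S,p)\le2c\sum_{w\in B}p(w)\deg_B(w).\]
The right side does not depend on $i$.
Reversing the arrows and the sign of $r$ bounds $-n_i(v)$ in the same way.
So $n_i(v)$ is constant for almost all $i$.
\end{proof}

\begin{lemma}\label{lem:shape}
The bijection $v\mapsto v'$ extends to an isomorphism of shapes.
For each segment and almost all $i$, the map $f_i$ takes its subdivision in $\Sigma_i$ isomorphically onto the subdivision of the corresponding segment in $\Sigma'_i$.
\end{lemma}
\begin{proof}
The lanes starting at $v$ correspond to the arrows incident to $v$.
For almost all $i$, the map $f_i$ induces a fixed injection $h\mapsto h'$ from these lanes to those starting at $v'$.
By symmetry it is a bijection.

Let $\sigma$ and $\sigma'$ be the segments of $h$ and $h'$.
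For almost all $i$, the junctions at the ends of $\sigma'$ are images of junctions under $f_i$.
So the image of $\sigma$ runs along $\sigma'$, and no unmarked vertex of $\sigma$ is sent to a junction.
Hence a link maps onto a link, and a forked tail maps onto a forked tail.
By symmetry, $v$ and $v'$ have equally many lanes of these two kinds.
Therefore a tail maps onto an initial part of a tail.

For a tail this gives $|L_h|\le|L_{h'}|$, where all infinite sizes are counted as $\infty$.
By symmetry there is also a bijection from the tails at $v'$ to those at $v$ that does not decrease size.
There are finitely many tails at $v$, so equality holds for each of them.
Thus a tail with a finite lane maps onto its partner.
For a tail with an infinite lane, this follows from Lemma \ref{lem:leaf}.
\end{proof}

\subsection{The Twist}
By Lemma \ref{lem:shape}, each segment of $\Q$ gives a segment in $\Delta_i$ for almost all $i$.
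So we may apply Corollary \ref{cor:shift} to it.

\begin{proposition}\label{prop:lanes}
The function $n$ satisfies (T1) and (T2).
\end{proposition}
\begin{proof}
Let $h$ be a lane from $s$ to $t$, and let $G_i\subset L_h$ and $G'_i\subset L_{h'}$ be the lanes in $\Sigma_i$ and $\Sigma'_i$.
For almost all $i$ we have $|G'_i|=|G_i|-n(s)+n(t)$.
These sets exhaust the lanes.
This proves (T1) and shows that $h'$ is infinite if $h$ is.
Assume now that $h$ is infinite.

\textbf{Matching the interiors.}
Let $\varphi_i$ send the $r$th element of $G_i$ to the $(r-n(s))$th element of $G'_i$, when both exist.
Then $|j_x(y)|=|j_{\varphi_ix}(\Phi y)|$ for $y\in K_0(\Sigma_i)$.
Let $M$ be the set of $x$ for which $\varphi_ix$ is defined for almost all $i$.
It is convex and contains every element with at least $|n(s)|+|n(t)|$ elements on each side, so it is cofinite.
As in Proposition \ref{prop:nojunction}, the maps $\varphi_i$ and their inverses have limits.
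We obtain an order isomorphism $\varphi$ from $M$ onto a convex cofinite subset of $L_{h'}$, with
\begin{equation}\label{eq:jumps}
|j_x(y)|=|j_{\varphi x}(\Phi y)|\qquad\text{for all }x\in M,\ y\in K_0(\Q).
\end{equation}

The function $|j_x|$ differs from $|j_z|$ for every other element $z$ of any lane.
To see this, choose a cut $x_0\ne x,z$ in $L_h$, and take the indicator function of the part of the segment between $x_0$ and $x$.
If $x$ is at a fork, include the fork and either none or one of its leaves, as appropriate.
The only lane elements at which this class has a nonzero jump are $x$ and $x_0$.

It follows that the construction for $\Phi^{-1}$ takes $h'$ back to $h$, and is inverse to $\varphi$ where the composite is defined.
Shrink $M$ to the convex cofinite set where it is defined, and write
\[L_h=a+M+b,\qquad L_{h'}=a'+\varphi M+b'.\]

\textbf{Counting the ends.}
If $x\in G_i\cap M$, then $j_x$ is nonzero on $K_0(\Sigma_i)$.
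By \eqref{eq:jumps}, $j_{\varphi x}$ is nonzero on $K_0(\Sigma'_i)$, so $\varphi x\in G'_i$.
Fix $z\in M$.
For almost all $i$, the sets $G_i$ and $G'_i$ contain the finite end pieces, and $\varphi_iz=\varphi z$.
If $G_i$ has $q$ elements before $z$, then $G'_i$ has $q-n(s)$ elements before $\varphi z$.
Hence $q-a\le q-n(s)-a'$.
Counting the elements after $z$ in the same way, we obtain
\[n(s)\le a-a',\qquad b'-b\le n(t).\]
Let $\tilde n(v)$ be the integer that Proposition \ref{prop:junctions} attaches to $v'$ and $\Phi^{-1}$.
By symmetry,
\[\tilde n(s)\le a'-a,\qquad b-b'\le\tilde n(t).\]
So $\nu=n+\tilde n$ satisfies $\nu(s)\le0\le\nu(t)$.
If $\bar h$ is infinite, the same argument for $\bar h$ gives $\nu(t)\le0\le\nu(s)$.
If $\bar h$ is finite, then (T1) for $\Phi$ and $\Phi^{-1}$ gives $\nu(s)=\nu(t)$.
In either case $\nu(s)=\nu(t)=0$.
All four inequalities are therefore equalities, which proves (T2).
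\end{proof}

\begin{proposition}\label{prop:paths}
The function $n$ satisfies (T3).
\end{proposition}
\begin{proof}
Say that an indecomposable $X\in\rep(\Q)$ has degree $e$ if $\Phi X\in\rep(\Q')[e]$.
Consider a path in $Q$ that passes through infinitely many junctions and ends at a junction $v$.
We claim that $n(v)\le0$.

Otherwise, choose a large $i$ with $n_i(v)>0$, and let $X$ be the indecomposable injective of $\A_i$ at $v$.
Then $X(v)\ne0$, and $X$ has degree $1$ by Theorem \ref{thm:happel}(2).
Choose a sample $G$ with $X\in\rep(Q_G)$.
Let $u\to w$ be the first arrow of the subdivided path with $X(w)\ne0$.
There is a non-Dynkin level $\Sigma\subset Q_G$ that contains $u$ and avoids the support of $X$: take a long piece of the path ending at $u$, with the neighbors of two distant junctions on it.

Let $Z$ be the indecomposable projective of $\Sigma$ at $u$.
The arrow $u\to w$ gives $\Ext^1(Z,X)\ne0$.
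Since $Z$ has infinitely many successors in $\rep(\Sigma)$, it is not preinjective in any $\A_l$ containing $\rep(\Sigma)$.
So its degree $e$ is at most $0$.
Applying $\Phi$ gives a nonzero $\Ext^{2-e}$ in $\rep(\Q')$, which is impossible.
This proves the claim.
The same argument for $\Phi^{-1}$, with the height functions $-n_i$ on $\Sigma'_i$, gives $n(v)\ge0$ if such a path in $Q'$ ends at $v'$.

Now let $u$ and $v$ be consecutive junctions on our path in $Q$, in this order.
The lane from $v$ back to $u$ is empty.
By (T1) we have $n(u)\ge n(v)$, with equality exactly when this link is also a path from $u'$ to $v'$ in $Q'$.
Going backward along the path, $n$ is nondecreasing and nonpositive, so it is eventually constant.
The distant part of the path is then also a path in $Q'$, so the constant is $0$.
Paths infinite in the forward direction are dual, and paths in $Q'$ are treated in the same way with $-n$.
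\end{proof}

\section{The Classification}
In this section we state the classification and make it explicit for continuous quivers.

\subsection{Thread Quivers}
\begin{theorem}\label{thm:main}
Let $\Q$ and $\Q'$ be thread quivers with infinitely many cuts.
Then $\Db(\Q)\simeq\Db(\Q')$ if and only if one of the following holds:
\begin{enumerate}
\item neither has a junction, they have the same type, and their cyclic lanes are isomorphic, or
\item both have a junction and, with the junctions marked, $\Q'$ is a twist of $\Q$.
\end{enumerate}
\end{theorem}
\begin{proof}
Sufficiency is Propositions \ref{prop:twist} and \ref{prop:cyclic}.
Conversely, we saw after Construction \ref{con:net} that having a junction is a derived invariant.
If there is none, apply Proposition \ref{prop:nojunction}.
Otherwise apply Lemma \ref{lem:shape} and Propositions \ref{prop:lanes} and \ref{prop:paths}.
\end{proof}

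\begin{remark}
The answer is the same for triangulated equivalences that are not assumed $k$-linear.
The natural endomorphisms of the identity that commute with the shift are the scalars, so any such equivalence is semilinear for an automorphism of $k$.
Twisting the representations by the inverse automorphism makes it linear.
\end{remark}

\begin{example}
Consider a star with three arms: a prong, a chain of two ordinary arrows, and a tail with an infinite lane $L$.
Let $\eta$ be the order type of the rationals.
The choices $L=1+\eta$ and $L=\eta+1$ are derived equivalent, by a twist with $n=1$.
The choice $L=\eta$ is equivalent to neither, since it has no first or last element.
If the second arm is shortened to a prong, the junction becomes a fork.
All three choices then become equivalent, because they give the countable dense cyclic order.
\end{example}

\subsection{Continuous Quivers}
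Recall the labels on edges from the introduction.

\begin{theorem}\label{thm:continuous}
Two continuous quivers have equivalent bounded derived categories if and only if one of the following holds:
\begin{enumerate}
\item both are lines, and their sinks and sources are unbounded on the same number of sides,
\item both are circles, or
\item both have a branch point, and some homeomorphism between them preserves the labels of all edges.
\end{enumerate}
\end{theorem}
\begin{proof}
There are no prongs, so the junctions are the branch points.
Let $\mathbb D=\{x^-,x^+:x\in\R\}$, and put
\[\mathbb I=1+\mathbb D+1,\qquad\mathbb J=1+\mathbb D+\mathbb D+1.\]
Then $\mathbb I+\mathbb I\cong\mathbb I$, while $\mathbb I+\mathbb I+\cdots\cong1+\mathbb D$ and $\cdots+\mathbb I+\mathbb I\cong\mathbb D+1$.
So a bounded edge has lanes $\mathbb I,\emptyset$ if it has a direction and $\mathbb I,\mathbb I$ if it is mixed.
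An unbounded edge has lane $\mathbb I$ if it is labeled finite, since the turning element replaces the omitted cut.
It has lane $\mathbb J$ if it is labeled infinite.
The order $\mathbb I$ has no Dedekind gap, and $\mathbb J$ has exactly one.

The cyclic lane of a line is obtained by closing up $\mathbb I+\mathbb I$, $\mathbb I+\mathbb J$, or $\mathbb J+\mathbb J$.
These have zero, one, and two gaps, which gives (1).
Both cyclic lanes of a circle are obtained by closing up $\mathbb I$, which gives (2).

Suppose there are branch points.
In both $\mathbb I$ and $\mathbb J$, the longest finite initial and final segments have one element.
So (T2) forces $a=a'$ and $b=b'$.
Every junction is an end of an infinite lane, so every twist has $n=0$.
A twist is therefore an isomorphism of shapes that preserves the order types of the lanes.
By the first paragraph, one exists exactly when there is a homeomorphism preserving the labels.
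\end{proof}

\begin{cor}
Fix the underlying space of a continuous quiver with finitely many edges.
Its acyclic orientations with finitely many sinks and sources are all derived equivalent if and only if it has at most one branch point.
\end{cor}
\begin{proof}
With no branch point, use (1) and (2).
With one branch point, every bounded edge is a loop and so is mixed.
With two or more, some bounded edge joins distinct branch points.
Make all other bounded edges mixed.
This edge can then be given a direction or be made mixed, and the two choices are inequivalent by (3).
\end{proof}

\end{document}
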